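\documentclass{iopart}
\usepackage{latexsym,iopams,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Topological quantum computation with doubly logarithmic braiding overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braiding anyons generally produces a desired quantum gate only approximately, and with some leakage. Circuits are therefore compiled by approximating every gate to high accuracy, at a cost of logarithmically many exchanges per gate. We show that this overhead falls exponentially when the errors of many gates are corrected together. For Fibonacci anyons, and for every universal $SU(2)_k$ model, a nearest-neighbour circuit of width $w$ and depth $D$ over a fixed finite gate set is reproduced to accuracy $\epsilon$ by a braid of length $O(wD\log\log(wD/\epsilon))$, plus a boundary term. No measurements and no exact entangling gates are used. The leading term is optimal up to the double logarithm.
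\end{abstract}

Storing quantum information in non-Abelian anyons protects it from local noise, but the protection has a price. The protected operations are a discrete set of exchanges, and everything an algorithm asks for must be assembled from them \cite{Kitaev,Nayak}. For suitable anyons this can be done to any accuracy \cite{FLW}. The question is then how long the braid must be, counted in exchanges of neighbouring anyons.

Work on this question has concentrated on individual gates. Leakage out of the qubit encoding is hard to avoid \cite{Ainsworth}, and no leakage-free entangling braid of Fibonacci anyons is known \cite{Cui}. In their survey of the field, Pachos and Simon \cite{PS} accordingly stress the need for very accurate approximate gates. These can be obtained by reduction to three-anyon braids \cite{Bonesteel}, by hashing \cite{Burrello}, or by the Solovay--Kitaev algorithm \cite{Kuperberg}. The best possible length for accuracy $\eta$, namely $O(\log(1/\eta))$, follows non-constructively from a spectral gap \cite{BG}. For a Fibonacci qubit it is attained by an efficient algorithm, subject to a number-theoretic conjecture \cite{KBS}. Even with these optimal gates, a circuit of $m$ gates costs $O(m\log(m/\epsilon))$ exchanges.

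For ordinary qubits, the cost of synthesis can be shared between gates \cite{GKW}. In the work closest to ours, Zhang, Tan, Kothari, Gosset and Gidney \cite{Zhang} removed the logarithmic overhead by compiling into adaptive circuits. A braid has no intermediate measurements to adapt to. Moreover, any control logic must itself be built from leaky gates, and every movement of data adds to the length.

The aim of this paper is to show that braids can nevertheless beat the logarithm. We use a row of spin-$1/2$ anyons of $SU(2)_k$, with $k=3$ or $k\ge5$. For $k=3$ the braid matrices are those of Fibonacci anyons, up to overall phases \cite{Cui}. A \emph{cell} is a group of four adjacent anyons. Its neutral states, those of total spin $0$, form a qubit, with $\ket0$ and $\ket1$ labelled by the common spin of its two pairs. A cell in state $\ket0$ is \emph{blank}. We always write $J$ for the isometry that encodes the data qubits in their cells and makes all other cells blank. Fix a finite set ${\cal G}$ of two-qubit gates, which may include the identity and one-qubit gates. A \emph{circuit of width $w$ and depth $D$} applies, in each layer $t=1,\dots,D$, a gate of ${\cal G}$ to qubits $p,p+1$ for every $1\le p<w$ with $p+t$ even. The gates may vary arbitrarily with $p$ and $t$.

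\begin{theorem}\label{main}
There is a constant $C$, depending only on $k$ and ${\cal G}$, with the following property. Let $U$ be a circuit of width $w\ge2$ and depth $D\ge2$, let $0<\epsilon\le1/2$, and put $\lambda=\log_2\log_2(wD/\epsilon)$. Then there is a braid $\beta$ on at most $Cw$ cells with
\begin{equation}\label{bound}
\|\beta J-JU\|\le\epsilon,\qquad
{\rm length}(\beta)\le CwD\lambda+(w+D)\,2^{C\lambda^2}.
\end{equation}
The positions of the data cells depend only on $w$, $D$ and $\epsilon$. If the entries of the gates are computable in polynomial time, then $\beta$ can be found in time polynomial in this length bound.
\end{theorem}

The norm is the operator norm, so it accounts for leakage and for the return of all auxiliary cells to the blank state. Since $2^{C\lambda^2}=(wD/\epsilon)^{o(1)}$, the overhead per gate is doubly logarithmic whenever $w$, $D$ and $1/\epsilon$ are polynomially related.

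The proof expands the exact circuit around a crude approximation and sums the corrections coherently. The summation uses linear combinations of unitaries \cite{CW}, with the truncation and oblivious amplitude amplification of Berry \emph{et al} \cite{Berry}. The main new step is to insert $f$ corrections, at positions held in superposition, with overhead only $O(\log f)$ on a line. It sorts the corrections by scale, in the spirit of G\'acs's treatment of sparse faults \cite{Gacs}.

We begin with the rules of the construction. An \emph{operation} on adjacent anyons is a linear map on their fusion spaces that conserves total spin. It acts, with no larger norm, on any longer row. Two standard properties of braiding will be used throughout. First, an operation on a cluster commutes with passing that cluster as a whole across other anyons. Second, a neutral cluster is a tensor factor of the state space and passes across other anyons without effect. A qubit can therefore be carried anywhere exactly, at a cost proportional to the distance, even past cells that have leaked.

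A \emph{program} is a sequence of exchanges and \emph{ideal steps}. An ideal step is a unitary operation on at most $h$ adjacent anyons, with determinant one for each total spin. The determinant is no restriction. To apply an arbitrary unitary operation $u$, bring up a blank cell and apply $u$, $u^{-1}$ or $1$ according as this cell is $\ket0$, $\ket1$ or not neutral. Likewise, any instruction can be controlled by a qubit carried next to it. Controls will be nested only a bounded number of times, so $h\ge5$ is a constant. In particular, programs can run ordinary quantum circuits with polynomial overhead.

Ideal steps are eventually replaced by braids. By \cite[Theorem 0.1]{FLW}, the closed image of the braid group on $h$ anyons contains the product of the special unitary groups of all the spin sectors. Finitely many commutators thus generate a dense subgroup of this product. The Solovay--Kitaev theorem for connected semisimple groups \cite[Theorem 1.2]{Kuperberg} then approximates any ideal step to accuracy $\eta$ by $O(\log^2(1/\eta))$ exchanges, in polynomial time. Our task is to use very few ideal steps.

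One tool for this is an exact way of reading a table. It rests on the killing property of the $\omega$ loop \cite{Lickorish}, familiar from the knot description of Levin--Wen models \cite{Burnell}. By \emph{tokens} we mean $R$ adjacent qubits, restricted to the span of the basis states in which at most one of them is \emph{set} to $\ket1$.

\begin{lemma}\label{table}
For any bits $y_1,\dots,y_R$, a program of $O(R)$ exchanges and $O(1)$ ideal steps adds $y_j$ modulo $2$ to a neighbouring qubit when token $j$ is set, and has no other effect. Each $y_j$ enters only through certain exchanges, which are omitted when $y_j=0$.
\end{lemma}

\pf Put $\theta=\pi/(k+2)$ and $[l]=\sin l\theta/\sin\theta$. Turn $k$ blank cells into a probe in the neutral state $\psi\propto\sum_a[2a+1]\psi_a$. Here $a$ runs over the integers with $0\le a\le k/2$, and $\psi_a$ is a unit vector in which both halves of the probe have spin $a$.

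Take one half of the probe once round a pair of spin $1$. This conserves $a$, and the amplitude for $\psi_a$ to be unchanged is the normalised Hopf link $[3(2a+1)]/([3][2a+1])$. The amplitude for $\psi$ to be unchanged is therefore proportional to
\[
\sum_{l\ {\rm odd},\ l\le k+1}\sin l\theta\,\sin3l\theta
=\frac12\sum_{l=1}^{k+1}\bigl(\sin l\theta+\sin(k+1)l\theta\bigr)\sin3l\theta=0.
\]
The last equality is the orthogonality of the discrete sine transform, since $1<3<k+1$. The resulting state is thus annihilated by the projector onto $\psi$. Round a pair of spin $0$ the same loop does nothing.

Now carry the probe past the tokens. Just before passing token $j$, loop the nearer half of the probe round the nearer pair of that token if $y_j=1$. At the end, the projector onto $\psi$ has value $0$ if a token $j$ with $y_j=1$ is set, and value $1$ otherwise. Flip the target qubit in the first case. Then reverse the motion and the preparation of the probe.\epf

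A second tool lets many clusters share one piece of expensive machinery. It needs ideal steps only in proportion to the number of cells, although quadratically many cells cross.

\begin{lemma}\label{fetch}
Consider $S\ge R$ blank cells followed by at most $R$ clusters of $S$ cells each, in any state, with tokens within distance $O(RS)$. There is a program $P$ of $O(RS^2)$ exchanges and $O(RS)$ ideal steps with the following property. Let $A$ act on the last $S$ cells and on auxiliary qubits, preserving the values of the tokens. When token $j$ is set, $P^{-1}AP$ applies $A$ to cluster $j$ instead.
\end{lemma}

\pf Passing cells $b_1\cdots b_S$ over cells $d_1\cdots d_S$ can be done in three stages. First interleave them as $b_1d_1\cdots b_Sd_S$. Next pass each $b_i$ over $d_i$. Finally move the cells in even positions to the right end. If the middle stage is omitted, all cells return to their original places and every crossing involves some $b_i$. The braid is then the identity on states in which the $b_i$ are blank.

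Let $P$ perform this procedure at each cluster in turn, from left to right. At cluster $j$, perform the middle stage by $S$ ideal steps, conditional on token $j$ not being set. When token $j$ is set, the blank cells stop just before cluster $j$, and that cluster passes over the remaining ones to the end of the row. The operation $A$ commutes with this passage, which proves the claim. Each cluster costs $O(S^2)$ exchanges, and bringing its token costs $O(RS)=O(S^2)$.\epf

We also need to record errors in a form that a program can use. A family of operations $A_x$, indexed by bit strings $x$, has \emph{weight} $\alpha$ and \emph{size} $s$ if
\[
A_x=\alpha\bra0W_x\ket0 .
\]
Here $W_x$ is a unitary on the row and some \emph{flag} qubits, and the matrix element refers to the flags. A single program, with at most $s$ instructions and $s$ auxiliary qubits, must apply $W_x$ whenever a control register holds $x$, and leave its scratch cells blank. These are block encodings, and they obey the usual rules \cite{CW,GSLW}:
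\begin{itemize}
\item An operation of norm at most $\alpha$ on boundedly many anyons has weight $\alpha$, by unitary dilation.
\item A program has weight $1$. So does $JJ^\dagger$, by flagging every data cell that is not neutral and every other cell that is not blank.
\item Weights are unchanged by adjoints and phases, and may be increased. They multiply under products, by using separate flags.
\item Weights $\alpha_i$ add under sums: prepare an index with amplitudes proportional to $\sqrt{\alpha_i}$, apply the indexed term, and undo the preparation.
\end{itemize}
In each case the new size is polynomial in the total size of the ingredients and the length of the row.

The geometry of the circuit enters through a tiling. Give the gate at $(p,t)$ the coordinates $u=(t+p)/2$ and $v=(t-p)/2$. A \emph{tile of side $T$} consists of the $T^2$ gates with given values of $\lfloor u/T\rfloor$ and $\lfloor v/T\rfloor$. It acts on two adjacent groups of $T$ qubits, and the tiles form a circuit of the same shape as the original one. The \emph{label} $x$ of a tile has one bit for each position and each gate of ${\cal G}$, recording whether that gate occurs there. Let $U_x$ be the unitary of the tile. A \emph{template} is a braid word or program in which some exchanges are marked by a bit of $x$ and are omitted when that bit is $0$. Its length counts all the exchanges.

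A \emph{scheme} with parameters $(T,\kappa,\delta,s)$ stores each group of $T$ qubits in a \emph{bundle} of $bT$ cells, where $b$ is a constant. It consists of a template braid $\beta_x$ on two bundles, of length at most $\kappa T^2$, and a family $\Delta_x=\bra0W_x\ket0$ of weight $1$ and size $s$, such that
\begin{equation}\label{scheme}
(\beta_x+\delta\Delta_x)J=JU_x
\end{equation}
for every tile. In particular $\|\beta_xJ-JU_x\|\le\delta$. We take $\kappa\ge2$ and $s\ge\kappa T^2$. The following proposition makes the error doubly exponentially small in the added cost per gate. Its constants may depend on $k$, ${\cal G}$, $b$ and $h$.

\begin{proposition}\label{boost}
There is a constant $C_1$ as follows. Given a scheme $(T,\kappa,\delta,s)$ and an integer $K\ge1$, let $R$ be the least power of two exceeding $(2^Ks)^{C_1}$, and let $N=R^{K+1}$. If $\delta\le1/(2N^2)$, then there is a scheme with
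\[
T'=NT,\qquad \kappa'=3\kappa+O(K),\qquad \delta'=2^{4-2^K},\qquad s'=N^{O(1)},
\]
and with $b'=O(1)$.
\end{proposition}

The first part of the proof modifies a few tiles whose positions are held in superposition. A new tile is an $N\times N$ array of old ones, and for now `tile' means an old tile. Put $f=2^K-1$. A \emph{list} is a register of $f$ slots. Each slot contains an in-use bit, the address of a tile, and its own flag qubits for $W_x$.

We call the following tasks bookkeeping: preparing the list, comparing and counting its addresses, and applying $\beta_x^{\pm1}$ or $W_x$ to an adjacent tile under quantum control. Each takes at most $q=(2^Ks\log N)^{O(1)}$ instructions and qubits, where we take $q\ge s$. Compiling an ideal step to accuracy $\eta=2^{-f}/N^2$ costs $c=O((f+\log N)^2)$ exchanges. Since $\log N=O(\log^2R)$, a sufficiently large $C_1$ ensures
\begin{equation}\label{room}
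Kqc\le\sqrt R .
\end{equation}
The list, its scratch qubits and $R$ tokens form a neutral \emph{head} of $O(R)$ cells. The tokens are kept at its far end, so that bookkeeping does not have to cross them.

For $0\le\ell\le K$, divide the array into \emph{blocks of level $\ell$}, which are squares of side $n_\ell=R^{\ell+1}$ tiles. Each acts on $S_\ell=2bTn_\ell$ cells. Suppose that the addresses in use are distinct, and let $F$ be their set. For a block $B$, let $B(F)$ be the ordered product that applies $W_x$, with the flags of the corresponding slot, at tiles in $F$, and $\beta_x$ at all other tiles.

\begin{lemma}\label{insert}
For each block $B$ of level $\ell$ there is a template program with an enabling qubit that acts as follows. If disabled, it applies $B(\emptyset)$. If enabled, with distinct addresses of which fewer than $2^\ell$ lie in $B$, it applies $B(F)$. It uses the head and $O(S_\ell)$ blank cells, and restores all of these except the flags in the list. It contains at most $(\kappa+O(\ell))n_\ell^2T^2$ exchanges and $O(\ell qn_\ell^2/R)$ ideal steps.
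\end{lemma}

\pf At level $0$, apply the braids $\beta_x$. A block of level $\ell+1$ consists of $2R-1$ successive layers, each of at most $R$ adjacent blocks $B_j$ of level $\ell$. Call $B_j$ \emph{heavy} if the program is enabled and at least $2^\ell$ listed tiles lie in $B_j$. By hypothesis, at most one is heavy.

Treat the layers in order. In each layer first run the programs of all the $B_j$. Enable that of $B_j$ precisely when the present program is enabled and $B_j$ is not heavy, and erase its enabling bit afterwards. By induction, every block is now correct except a heavy one, which has received $B_j(\emptyset)$. Set token $j$ if $B_j$ is heavy. Then use Lemma~\ref{fetch} to apply $A=B_j(F)B_j(\emptyset)^{-1}$ to that block, and erase the tokens. If no token is set, take $A=1$.

The saving comes from running $A$ only once for the whole layer. It has $2n_\ell^2$ tile steps, whose relative positions do not depend on $j$. At each step, read the $O(T^2)$ bits of the label $x$ using Lemma~\ref{table}, with $y_j$ the corresponding bit of the corresponding tile of $B_j$. Apply $\beta_x^{-1}$, $\beta_x$ or $W_x$, as required by the step and the list, and erase the label by reading it again. If the tiles are visited in lexicographic order, or its reverse, the head travels past $O(n_\ell^2)$ bundles in total.

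Apart from the recursive calls, one layer has the following costs. The last line includes carrying $O(S_\ell)$ cells of workspace along the block a bounded number of times.
\begin{center}
\begin{tabular}{lll}
\hline
 & exchanges & ideal steps\\
\hline
Lemma~\ref{fetch} & $O(RS_\ell^2)$ & $O(RS_\ell)$\\
tile steps & $O(n_\ell^2(RT^2+q))$ & $O(n_\ell^2q)$\\
enabling bits, tokens, transport & $O(R^2+Rq+RS_\ell^2)$ & $O(Rq)$\\
\hline
\end{tabular}
\end{center}
Since $T^2\le q\le R\le n_\ell$, all the layers together add $O(n_{\ell+1}^2T^2)$ exchanges and $O(qn_{\ell+1}^2/R)$ ideal steps, with constants independent of $\ell$. Adding the $R^2$ recursive calls gives the stated bounds. The gates of the circuit enter only through the braids at level $0$ and the loops of Lemma~\ref{table}, so the program is a template.\epf

The second part of the proof sums over the modifications. Write $U$ for the unitary of the whole array. For any set $F$ of tiles, let $A_F$ be the ordered product with $\Delta_x$ at the tiles in $F$ and $\beta_x$ elsewhere. Multiplying out (\ref{scheme}) gives $\sum_F\delta^{|F|}A_FJ=JU$. Define
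\begin{equation}\label{tail}
E=\sum_{|F|>f}\delta^{|F|}A_F,\qquad
\gamma=\sum_{|F|>f}\delta^{|F|}\le\sum_{j>f}(N^2\delta)^j\le2^{-f}.
\end{equation}

Prepare all addresses in the uniform superposition. Give amplitude $\sqrt{p_j}$ to the first $j$ slots being in use, where $p_j=(N^2\delta)^j/(2\,j!)$ for $0\le j\le f$. These probabilities sum to less than one, and we assign the remainder to a state marked as void. Enable the program of Lemma~\ref{insert} at level $K$ if the list is not void and the addresses in use are distinct. Otherwise flip a further flag. Erase the enabling bit, undo the preparation, and call the whole program $Q$. A set of $j\le f$ tiles occurs in $j!$ orders, each with probability $p_j/N^{2j}$. Hence
\begin{equation}\label{corner}
X:=J^\dagger QJ=\frac12(U-e),\qquad e:=J^\dagger EJ .
\end{equation}

Let $\Pi=JJ^\dagger$ and $Z=1-2\Pi$. To apply $Z$, test the cells one by one, compute the conjunction of the tests, apply the sign and undo the tests. This takes $O(NT)$ ideal steps and $O(N^2T^2)$ exchanges. Its scratch cells are not touched by $Q$ and need no testing. Direct multiplication shows that the program $Y=-QZQ^\dagger ZQ$ satisfies $YJ=2JX+QJ(1-4X^\dagger X)$. By (\ref{corner}),
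\begin{equation}\label{amplify}
YJ=JU-Je+QJ\,(U^\dagger e+e^\dagger U-e^\dagger e).
\end{equation}

Let each new bundle consist of $N$ old bundles and $O(NT)$ further blank cells, enough for all the workspace. Moving these cells to one end and back costs $O(N^2T^2)$ exchanges. Altogether $Y$ has $(3\kappa+O(K))N^2T^2$ exchanges and $O(KqN^2/R)$ ideal steps. By (\ref{room}), and for $C_1$ large, there are at most $N^2$ ideal steps, and compiling each to accuracy $\eta$ adds only $O(N^2)$ exchanges. The result is a template braid $\beta'$ of the required length.

The last part of the proof exhibits the error of $\beta'$ in the form (\ref{scheme}). Put $\hat E=\Pi E\Pi$ and $\hat U=JUJ^\dagger$. By (\ref{amplify}), the operation
\begin{equation}\label{error}
\Gamma=(Y-\beta')+\hat E-Q\,(\hat U^\dagger\hat E+\hat E^\dagger\hat U-\hat E^\dagger\hat E)
\end{equation}
satisfies $(\beta'+\Gamma)J=JU$. With the label of the new tile as control, its ingredients have the following weights, all with size $N^{O(1)}$.
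\begin{itemize}
\item $Q$ and $\Pi$ have weight $1$. So does $\hat U$, which is $\Pi$ followed by the gates of the circuit, applied as controlled ideal steps.
\item $E$ has weight $\gamma$. Prepare $N^2$ flags in the state $\gamma^{-1/2}\sum_{|F|>f}\delta^{|F|/2}\ket F$, by rotating each in turn conditional on the number of preceding ones. Apply $W_x$ or $\beta_x$ at each tile according to $F$, with separate flags for every tile, and undo the preparation.
\item $Y-\beta'$ has weight $N^2\eta=2^{-f}$. Indeed, it telescopes into at most $N^2$ terms. Each is a product of part of $Y$, the difference between one ideal step and its braid, and part of $\beta'$.
\end{itemize}
Thus $\Gamma$ has size $N^{O(1)}$ and weight $2^{-f}+3\gamma+\gamma^2\le5\cdot2^{-f}\le\delta'$. Taking $\Delta'=\Gamma/\delta'$ proves Proposition~\ref{boost}.\epf

Two applications of the proposition now give Theorem~\ref{main}. Let $K$ be $\lceil\lambda\rceil$ plus a sufficiently large constant, and let $K_1=\lceil3\log_2K\rceil$. Start with $T=1$ and bundles of one data cell and one blank cell. Extend each gate of ${\cal G}$ to an ideal step and compile it to accuracy $\delta_0=2^{-K_1^3}$. Concatenating these braids, each marked by its bit of $x$, gives a template. Its error acts on four cells and has norm at most $\delta_0$. We therefore have a scheme with $\kappa_0,s_0=O(K_1^6)$.

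Apply the proposition with $K_1$. Its hypothesis holds because $\log N=O(K_1^2)$. The resulting scheme has
\[
\kappa_1=O(K_1^6)=O(K),\qquad \log s_1=O(K_1^2)=O(K),\qquad \delta_1\le2^{4-K^3}.
\]
Apply it again with $K$. Now $\log N=O(K^2)$, so the hypothesis holds once more. We obtain a scheme with $\kappa=O(\lambda)$, $T=2^{O(\lambda^2)}$ and $\delta=2^{4-2^K}\le\epsilon/(wD)$.

Cut the circuit into tiles of this side $T$, and store every complete group of $T$ qubits in a bundle. This takes $O(w)$ cells. Using the scheme for all complete tiles costs $O(wD\lambda)$ exchanges. The remaining gates lie within distance $2T$ of the boundary of the circuit, so there are $O((w+D)T)$ of them. Compile each separately to accuracy $\epsilon/(wD)$. This costs $O(T+\log^2(wD/\epsilon))$ exchanges per gate, including transport past blank cells. There are at most $wD$ pieces and their errors add, which gives (\ref{bound}). All the programs are explicit, and the Solovay--Kitaev algorithm is called only in fixed dimension, which gives the running time.\epf

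Two elementary lower bounds put the result in context. The first shows that no improvement in the synthesis of single gates could have achieved it. Suppose that a Fibonacci braid of length $L$, with any number of blank cells, approximates the Hadamard gate to accuracy $\eta$. By the Kauffman bracket expansion, its amplitude $z$ between all-blank states is, up to a phase, a sum of $2^L$ terms. Each is a tenth root of unity times $\phi^j$, where $\phi$ is the golden ratio and $|j|\le L$. Since $\phi$ is a unit, $2|z|^2-1$ is a non-zero element of ${\mathbb Z}[\phi]$. Its Galois conjugate has modulus at most $2(2\phi)^{2L}$, and the product of the two is a non-zero integer. Hence
\[
4\eta\ge\bigl|2|z|^2-1\bigr|\ge\frac12(2\phi)^{-2L},
\]
and so $L=\Omega(\log(1/\eta))$.

The second shows that at most the double logarithm remains to be saved. Let ${\cal G}$ consist of the swap gate and its product with controlled-$Z$, and let $D\le w$. No two qubits then meet twice. The $2^m$ circuits, where $m\ge D(w-2)/2$ is the number of gates, are thus at mutual distance $2$ and require distinct braids. By commuting distant exchanges, any braid word on $n$ anyons can be ordered so that its generator indices obey $i_{t+1}\ge i_t-1$. The sequence $i_t+2t$ is then strictly increasing, so there are at most $2^{3L+n+1}$ braids of length at most $L$. With $n=O(w)$, some circuit needs $L=\Omega(wD)$ once $D$ exceeds a constant.

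The theorem also bears on the Jones polynomial. The all-blank amplitude of a braid is, up to a known factor, the Jones polynomial of its plat closure at $\exp(2\pi{\rm i}/(k+2))$. The reduction from circuit amplitudes to additive approximations of this polynomial \cite{AA} can therefore be carried out, at fixed $k$, with the number of crossings in (\ref{bound}).

Accurate topological computation thus does not require every gate to be braided accurately. Our result is asymptotic, and its constants are far too large for near-term devices. Two questions stand out. One is whether the double logarithm can be removed, so that braiding alone has constant overhead. The other is whether a similar saving is possible for narrow or sparse circuits, where there are few simultaneous gates to share the cost of a correction.

\end{document}
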